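\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsthm}
\usepackage[fleqn]{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\veps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Nset}{\mathbb{N}}
\newcommand{\Asp}{\mathfrak{A}}
\newcommand{\Gsp}{\mathfrak{G}}
\newcommand{\Ksp}{\mathfrak{K}}
\newcommand{\Lsp}{\mathfrak{L}}
\newcommand{\Msp}{\mathfrak{M}}
\newcommand{\Psp}{\mathfrak{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\HB}{\mathcal{H}_{\mathrm{B}}}
\newcommand{\oG}{\overline{\Gamma}}
\newcommand{\oL}{\overline{\Lambda}}

\begin{document}

\title{A short proof of the Vlasov limit for the\\ classical microcanonical ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}
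\maketitle

\begin{abstract}
\noindent
Consider $N$ classical particles in a bounded domain of $\Rset^3$, with a lower semi-continuous
pair interaction and with total energy exactly $N^2\veps$. Kiessling showed that their
microcanonical entropy is $-N\ln N+Ns(\veps)+o(N)$, where $-s(\veps)$ is the least value of
Boltzmann's $H$ function at energy $\veps$, and that the limit points of the marginal measures are
mixtures of products of minimizers. We give a short, self-contained proof. Only one particle is
integrated out. The others then have a bounded weight on their phase space, and two elementary
volume estimates yield both the entropy and the marginals. A dilation of the momenta gives the
regularity of $s$ and the Maxwell--Boltzmann form of the minimizers. The ensemble is not
regularized, equivalence of ensembles is not assumed, and no large deviation theorem is invoked.
Local integrability of the interaction suffices in place of local square integrability.
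\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The microcanonical measure lives on an energy surface, which is a Lebesgue null set. Rigorous
treatments have therefore mostly worked with a shell of positive thickness, both in the
thermodynamic limit \cite{Rue,Lan} and in mean-field limits \cite{EySp,EHT}. Kiessling observed
that the kinetic energy makes this precaution unnecessary \cite{KieA}. In \cite{Kie} he went on
to determine the entropy and the limiting correlations of the exact ensemble in the Vlasov regime,
where the domain is fixed and the energy grows like $N^2$.

His proof starts by integrating out all momenta. What remains is the weight
$(1-I/\veps N^2)_+^{3N/2-1}$ on configuration space, with $I$ the interaction energy. He treats
it by the method of Messer and Spohn \cite{MeSp}, which combines a finite-$N$ variational
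principle, the de Finetti decomposition \cite{HeSa}, and the sub-additivity and affinity of mean
entropy \cite{RoRu}. The logarithm of the weight is singular and nonlinear in $I$. This calls for
a cutoff, a law of large numbers for $U$-statistics, and a decomposition of the finite-$N$
measures modelled on that of their limit. A further argument restores the momenta, and separate
estimates give the continuity of the entropy for continuous interactions.

For \emph{canonical} mean-field measures with singular interactions there are by now general and
efficient large deviation theorems \cite{Ber,Gar,DLR,LiWu}. They do not settle the present
problem as they stand. For Coulomb forces, for instance, the logarithm of the above weight has mean
$-\infty$ under every product density, which violates the upper limit assumption of \cite{Gar}.
One could instead apply Sanov's theorem and Varadhan's lemma to the weight, but one would still
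have to handle its singularities and then recover the momenta. Large deviations under an exact
energy constraint are known for \emph{non-interacting} particles \cite{BDG,KiRa,BBBC}. We are not
aware of a later proof of the theorems of \cite{Kie}.

The present proof rests on two observations. First, it is enough to integrate out \emph{one}
particle. This removes the Dirac measure and leaves a bounded weight, not one raised to a power of
order $N$. The problem becomes one about Lebesgue volumes, in which positions and momenta are
treated together and the energy constraint is an inequality. Second, a dilation of the momenta
removes the constraint from the limiting variational problem. None of the devices listed in the
two preceding paragraphs is then needed. Beyond basic integration theory we use the weak law of
large numbers for i.i.d.\ variables and the standard facts on weak convergence (the portmanteau
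and Prokhorov theorems).

The individual steps have well-known ancestors, and we claim only the way they are combined.
Smoothing the measure on a sphere by dropping coordinates is classical; see \cite{DiFrB}. Our two
volume estimates are the usual change-of-measure and Chebyshev-and-covering arguments of large
deviation theory \cite{Lan,DeZe}. Lemma~\ref{lem:dual} is the Donsker--Varadhan formula
\cite[Lemma 1.4.3]{DuEl}. The truncation of the interaction is standard, cf.\ \cite[Sect.~2]{Gar},
the one-sided variation in section~\ref{sec:two} is in the spirit of \cite{Csi}, and the comparison
of marginals with empirical measures is that of \cite{DiFrA}. Each of these steps is proved below.

Section 2 fixes the notation, and section 3 explains the idea. The three theorems are stated in
section 4 and proved in section 5. Section 6 records a large deviation principle that comes with
the proof, and section 7 says what is left open. An appendix discusses the ground state energy.

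%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The ergodic ensemble in brief}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\Lambda\subset\Rset^3$ be a bounded open domain, and put $\Gamma=\Rset^3\times\Lambda$ and
$\oG=\Rset^3\times\oL$. We write $x=(p,q)$ for points of $\oG$, and $|A|$ for the Lebesgue
measure of a set $A$. By $\Psp(\cdot)$ we denote the Borel probability measures with the weak
topology. A \emph{density} is always a probability density, and it is identified with the measure
it defines.

In the rescaled momenta of \cite{Kie}, and with any external potential absorbed into the pair
interaction $U$, the Hamiltonian of $X=(x_1,\dots,x_N)\in\Gamma^N$ is
\begin{equation}
H^{(N)}(X)=N\sum_{1\le i\le N}\tfrac12|p_i|^2+\sum_{1\le i<j\le N}U(q_i,q_j).
\label{ham}
\end{equation}
Set $\Omega_N(E)=|\{H^{(N)}<E\}|/N!$. Whenever $\Omega_N'(E)>0$, Boltzmann's entropy and the
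microcanonical (or ergodic) ensemble measure are
\begin{equation}
S_N(E)=\ln\Omega_N'(E),\qquad
\mu^{(N)}_E(\dd X)=\frac{\delta\big(E-H^{(N)}(X)\big)\,\dd X}{N!\,\Omega_N'(E)}.
\label{ens}
\end{equation}
Here $\delta(E-H^{(N)})\dd X$ is the $E$-derivative of $\chi_{\{H^{(N)}<E\}}\dd X$. The measure
$\mu^{(N)}_E$ is invariant under permutations of the particles. Its marginal on the first $n$
particles is written ${}^n\!\mu^{(N)}_E$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Heuristic considerations on the proof}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Think of particle $N$ as a reservoir. Whatever energy the others leave unused, it can take up as
kinetic energy, and its density of states is at most polynomial in $N$. On the exponential scale
the other particles should therefore be spread uniformly over the region where their energy is
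\emph{at most} $N^2\veps$. By Boltzmann's principle, the microstates that resemble a density $f$
fill a volume of about $\exp(-N\int f\ln f)$. So the ensemble should select the densities of
greatest entropy among those of energy at most $\veps$.

The inequality is what makes singular interactions harmless. It survives weak limits by lower
semi-continuity, and under a product measure of smaller mean energy it holds with probability
bounded away from zero, by Markov's inequality. Equality is recovered at the end, because a
density with energy to spare gains entropy when its momenta are dilated.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Vlasov limit theorems}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout, $U:\oL\times\oL\to[0,\infty]$ satisfies the following hypotheses.
\begin{itemize}
\item[(A)] \emph{Symmetry}: $U(q,q')=U(q',q)$.
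\item[(B)] \emph{Lower semi-continuity} on $\oL\times\oL$.
\item[(C)] \emph{Local integrability}: for each $q\in\Lambda$ there is an $r>0$ such that
$U(q,\cdot)\in\Lsp^1(B_r(q)\cap\Lambda)$.
\end{itemize}
Hypotheses (A) and (B) are $(H1)$ and $(H2)$ of \cite{Kie}, where $U\ge0$ is likewise arranged by
adding a constant. Hypothesis (C) is weaker than the square integrability $(H4)$, and it enters
only in section~\ref{sec:two}. The confinement $(H5)$ is built into $\Gamma$. The sublevel set
condition $(H3)$ is not used.

For $\tau\in\Psp(\oG)$ the energy is $\cE(\tau)=\cK(\tau)+\cU(\tau)$, with
\[
\cK(\tau)=\int\tfrac12|p|^2\,\tau(\dd x),\qquad
\cU(\tau)=\iint\tfrac12U(q,q')\,\tau(\dd x)\tau(\dd x').
\]
As $\cU(\tau)$ depends only on the spatial marginal $\rho$ of $\tau$, we also write $\cU(\rho)$.
The ground state energy is
\begin{equation}
\veps_g=\inf\{\cU(\rho):\rho\text{ is a density on }\Lambda\}\ge0.
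\label{eg}
\end{equation}
Boltzmann's $H$ function and its trial densities are
\[
\HB(f)=\int_\Gamma f\ln(f/e)\,\dd x,\qquad
\Asp_\veps=\{f:\ f\ln f\in\Lsp^1(\Gamma),\ \cE(f)=\veps\}.
\]
Every density has positive kinetic energy, so $\Asp_\veps$ is empty for $\veps\le\veps_g$. The
range $\veps>\veps_g$ is thus the largest possible one in Theorems~\ref{thm:two}
and~\ref{thm:three}; see also Appendix A.

The following are Theorems 1, 2 and 3 of \cite{Kie}. There, the first is stated for continuous $U$
only.

\begin{theorem}\label{thm:one}
Let $\veps>\veps_g$. Then $\Omega_N'(N^2\veps)>0$ for all large $N$, and
\begin{equation}
S_N(N^2\veps)=-N\ln N+Ns(\veps)+o(N).
\label{expansion}
\end{equation}
The function $s:(\veps_g,\infty)\to\Rset$ is continuous and strictly increasing.
\end{theorem}

The proof shows a little more: $e^{2s(\veps)/3}$ is convex, and $s(\veps)-\frac32\ln\veps$ is
non-decreasing. The second fact is the monotonicity of the interaction entropy that accompanies
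Theorem $1^+$ of \cite{Kie}.

\begin{theorem}\label{thm:two}
Let $\veps>\veps_g$. Then $\HB$ has a minimum on $\Asp_\veps$, and this minimum equals
$-s(\veps)$. Every minimizer is, almost everywhere, of the form
\begin{equation}
f(p,q)=(2\pi\vartheta)^{-3/2}e^{-|p|^2/2\vartheta}\rho(q),\qquad
\tfrac32\vartheta=\veps-\cU(\rho)>0,
\label{maxwell}
\end{equation}
where, with the convention $e^{-\infty}=0$,
\begin{equation}
\rho(q)=\frac{e^{-\Phi(q)/\vartheta}}{\int_\Lambda e^{-\Phi(q')/\vartheta}\dd q'},\qquad
\Phi(q)=\int_\Lambda U(q,q')\rho(q')\,\dd q'.
\label{fixed}
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:three}
Let $\veps>\veps_g$, and extend each $\mu^{(N)}_{N^2\veps}$ in any way to a probability on
$\Gamma^\Nset$. The resulting sequence is tight. For each of its limit points $\mu$ there is a
probability measure $\nu$, supported on the minimizers of $\HB$ over $\Asp_\veps$, such that
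\begin{equation}
{}^n\!\mu=\int\tau^{\otimes n}\,\nu(\dd\tau)\qquad\text{for all }n\in\Nset.
\label{mixture}
\end{equation}
\end{theorem}

A representation (\ref{mixture}) determines $\nu$ uniquely \cite{HeSa}, so $\nu$ is the de Finetti
decomposition measure of $\mu$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix $\veps>\veps_g$. For $k\ge0$ let $\cE_k$ be the energy with $U$ replaced by $\min(U,k)$. By
monotone convergence, $\cE_k\uparrow\cE$. The functionals $\cK$, $\cE_k$ and $\cE$ are lower
semi-continuous on $\Psp(\oG)$, being integrals of non-negative lower semi-continuous functions
against $\tau\otimes\tau$. In particular the tight set
\[
\Ksp=\{\tau\in\Psp(\oG):\cK(\tau)\le4\veps\}
\]
is closed, and so it is a compact metrizable space.

For $\cK(\tau)<\infty$ define the entropy by $\cS(\tau)=-\int f\ln f\,\dd x$ if $\tau$ is a
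density $f$ on $\Gamma$, and by $\cS(\tau)=-\infty$ otherwise. Since
$-f\ln f\le|p|f+e^{-|p|}$, it is well defined in $[-\infty,\infty)$. Note that $\HB=-1-\cS$. We
shall use Gibbs' inequality $\cS(f)\le-\int f\ln g$ for densities $f$ and $g$, which follows from
$\ln t\le t-1$.

\subsection{Proof of Theorem \ref{thm:one}}

\subsubsection{Integrating out one particle}

Let $M=N-1\ge1$. For $Y=(x_1,\dots,x_M)\in\Gamma^M$ and $q\in\Lambda$ put
\[
e_N(Y,q)=N^{-2}H^{(N)}\big(Y,(0,q)\big),\qquad
w_N(Y)=\int_\Lambda\big(\veps-e_N(Y,q)\big)_+^{1/2}\dd q .
\]
Since $e_N\ge0$, we have
\begin{equation}
0\le w_N\le C:=|\Lambda|\sqrt\veps .
\label{bounded}
\end{equation}
Given $Y$ and $q_N=q$, the momenta $p_N$ with $H^{(N)}<E$ fill a ball of volume
$\frac{4\pi}3(2/N)^{3/2}(E-N^2e_N)_+^{3/2}$. This is a $C^1$ function of $E$. Locally uniformly in
$E$, its derivative is bounded and has bounded support in $(Y,q)$, so we may differentiate under
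the integral sign. At $E=N^2\veps$ we find that
\begin{equation}
N!\,\Omega_N'(N^2\veps)=4\pi\sqrt{2/N}\;Z_N,\qquad Z_N:=\int_{\Gamma^M}w_N\,\dd Y,
\label{structure}
\end{equation}
and, if $Z_N>0$, that $Y$ has the density $w_N/Z_N$ under $\mu^{(N)}_{N^2\veps}$.

Let $\Delta_Y=\frac1M\sum_{i\le M}\delta_{x_i}$ be the empirical measure. If $w_N(Y)>0$, then
$e_N(Y,q)<\veps$ for some $q$. Discard the non-negative terms of $e_N$ that involve $q$, and bound
$\min(U,k)$ by $k$ in the $M$ diagonal terms of $\cE_k(\Delta_Y)$. This gives
\begin{equation}
w_N(Y)>0\quad\Longrightarrow\quad
\cE_k(\Delta_Y)\le\frac{N^2}{M^2}\,\veps+\frac k{2M}\quad\text{for all }k\ge0 .
\label{energy}
\end{equation}
The case $k=0$ shows that $\Delta_Y\in\Ksp$ whenever $w_N(Y)>0$.

\subsubsection{The limiting variational problem}

Let $\Gsp$ be the set of functions $g=e^{\phi-|p|}$ with $\phi$ bounded and continuous on $\oG$
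and with $\int_\Gamma g\,\dd x=1$.

\begin{lemma}\label{lem:dual}
For $g\in\Gsp$ the map $\tau\mapsto\int\ln g\,\dd\tau$ is continuous on $\Ksp$, and
\begin{equation}
\cS(\tau)=\inf_{g\in\Gsp}\Big(-\int\ln g\,\dd\tau\Big)\qquad\text{for all }\tau\in\Ksp .
\label{dual}
\end{equation}
In particular, $\cS$ is upper semi-continuous on $\Ksp$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:dual}]
On $\Ksp$, the integral $\int|p|\,\dd\tau$ differs from the continuous functional
$\int\min(|p|,R)\,\dd\tau$ by at most $8\veps/R$. This proves the continuity.

In (\ref{dual}), ``$\le$'' is Gibbs' inequality. For the converse let
$\gamma=e^{-|p|}\chi_\Gamma\,\dd x$, a finite measure. The right side of (\ref{dual}) is the
infimum of
\[
J(\phi)=\int(|p|-\phi)\,\dd\tau+\ln\int e^\phi\,\dd\gamma
\]
over bounded continuous $\phi$. We may admit all bounded Borel functions $\phi$, since each is the
$(\tau+\gamma)$-a.e.\ limit of a uniformly bounded sequence of continuous ones. If
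$\tau(A)>0=\gamma(A)$ for some $A$, then $J(k\chi_A)\to-\infty$ as $k\to\infty$. Otherwise $\tau$
is a density $f$ on $\Gamma$. Let $\phi_k$ be $\psi=\ln f+|p|$ truncated to $[-k,k]$. Then
$\int e^{\phi_k}\dd\gamma\to1$, because $e^{\phi_k}\le1+e^\psi$. Also
$\int\phi_k\,\dd\tau\to\int\psi\,\dd\tau$, by monotone convergence of the positive and negative
parts, the negative part of $\psi$ being $\tau$-integrable. Hence $J(\phi_k)\to\cS(\tau)$.
\end{proof}

Now define
\[
m(\veps)=\sup\{\cS(\tau):\cE(\tau)\le\veps\},
\]
and let $\Msp_\veps$ be the set of maximizers.

\begin{lemma}\label{lem:dilate}
The number $m(\veps)$ is finite, and $\emptyset\ne\Msp_\veps\subset\Asp_\veps$. Moreover,
\begin{equation}
e^{2m(\veps)/3}=\max_g\ e^{2\cS(g)/3}\,\frac{\veps-\cU(g)}{\cK(g)},
\label{free}
\end{equation}
where $g$ ranges over all densities on $\Gamma$ of finite energy and finite entropy.
\end{lemma}

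\begin{proof}[Proof of Lemma \ref{lem:dilate}]
Choose a density $\rho$ on $\Lambda$ with $\cU(\rho)<\veps$. We may take it bounded, on replacing
it by $\min(\rho,k)/\int\min(\rho,k)$ with $k$ large. Its product with the uniform density on a
small ball around $p=0$ has finite entropy and energy below $\veps$. So $m(\veps)>-\infty$. By
Lemma~\ref{lem:dilate}'s predecessor, Lemma~\ref{lem:dual}, $\cS$ attains its supremum on the
compact set $\{\cE\le\veps\}\subset\Ksp$. Hence $\Msp_\veps\neq\emptyset$ and $m(\veps)<\infty$.

For $a>0$ the dilated density $g_a(p,q)=a^{-3}g(p/a,q)$ satisfies
\begin{equation}
\cE(g_a)=a^2\cK(g)+\cU(g),\qquad \cS(g_a)=\cS(g)+3\ln a .
\label{dilation}
\end{equation}
If $\cU(g)<\veps$, take $a^2=(\veps-\cU(g))/\cK(g)$. Then $\cE(g_a)=\veps$, so
$\cS(g)+3\ln a\le m(\veps)$. This proves ``$\ge$'' in (\ref{free}), since the remaining $g$
contribute non-positive values. For $g\in\Msp_\veps$ we have $a\ge1$ and $\cS(g)=m(\veps)$, which
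forces $a=1$. Such a $g$ therefore lies in $\Asp_\veps$ and gives equality in (\ref{free}).
\end{proof}

\subsubsection{Two volume estimates}

For a Borel set $O$ of measures write $Z_N(O)=\int_{\{\Delta_Y\in O\}}w_N\,\dd Y$, so that
$Z_N(\Ksp)=Z_N$.

\begin{proposition}\label{prop:upper}
Let $\tau\in\Ksp$ and $c\in\Rset$, and suppose that $\cE(\tau)>\veps$ or $\cS(\tau)<c$. Then
$\tau$ has an open neighborhood $O$ in $\Ksp$ with $Z_N(O)\le Ce^{Mc}$ for all large $N$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
If $\cE(\tau)>\veps$, pick $k$ and $\veps'>\veps$ with $\cE_k(\tau)>\veps'$. The set
$O=\{\cE_k>\veps'\}$ is open, and $Z_N(O)=0$ for large $N$ by (\ref{energy}).

If $\cS(\tau)<c$, Lemma~\ref{lem:dual} provides a $g\in\Gsp$ for which the open set
$O=\{\tau'\in\Ksp:\int\ln g\,\dd\tau'>-c\}$ contains $\tau$. On $\{Y:\Delta_Y\in O\}$ the
probability density $g^{\otimes M}$ exceeds $e^{-Mc}$. So this set has volume at most $e^{Mc}$, and
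(\ref{bounded}) gives the claim.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $f$ be a density with $\cE(f)<\veps$ and $\cS(f)>c$, where $c\in\Rset$. Then there is a $b>0$
with $Z_N\ge be^{Mc}$ for all large $N$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Let $\rho$ be the spatial marginal of $f$, and draw $(Y,q)$ from the density
$F=f^{\otimes M}\otimes\rho$. Fix $\veps'\in(\cE(f),\veps)$. The mean of $e_N\ge0$ is
$\frac MN\cE(f)$. By Markov's inequality, $e_N\le\veps'$ holds with probability at least
$2\alpha:=1-\cE(f)/\veps'>0$. By the law of large numbers,
\[
\tfrac1M\ln F(Y,q)=\tfrac1M\sum_{i\le M}\ln f(x_i)+\tfrac1M\ln\rho(q)\longrightarrow-\cS(f)
\]
in probability. For large $N$ the set $A_N=\{e_N\le\veps',\ F\le e^{-Mc}\}$ thus has probability at
least $\alpha$, and hence volume at least $\alpha e^{Mc}$. Finally,
$Z_N\ge\sqrt{\veps-\veps'}\,|A_N|$.
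\end{proof}

\subsubsection{Conclusion}

By (\ref{free}), the finite function $e^{2m(\veps)/3}$ is a maximum of affine functions of $\veps$.
It is therefore convex on $(\veps_g,\infty)$, and $m$ is continuous. Dividing (\ref{free}) by
$\veps$ and using $\cU\ge0$ shows that $m(\veps)-\frac32\ln\veps$ is non-decreasing. So $m$ is
strictly increasing.

If $c>m(\veps)$, Proposition~\ref{prop:upper} applies to every $\tau\in\Ksp$. Finitely many of
the neighborhoods cover $\Ksp$, so $Z_Ne^{-Mc}$ stays bounded. If $c<m(\veps)$,
Proposition~\ref{prop:lower} applies to the dilation $f_a$ of any $f\in\Msp_\veps$, with $a<1$
close to $1$. Together these give
\begin{equation}
\lim_{N\to\infty}\tfrac1N\ln Z_N=m(\veps).
\label{limit}
\end{equation}
Now (\ref{structure}) and $\ln N!=N\ln N-N+o(N)$ yield (\ref{expansion}), with
$s(\veps)=1+m(\veps)$. \qed

\subsection{Proof of Theorem \ref{thm:two}}\label{sec:two}

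We have $\HB=-1-\cS$ and $\emptyset\ne\Msp_\veps\subset\Asp_\veps\subset\{\cE\le\veps\}$. So the
minimizers of $\HB$ over $\Asp_\veps$ are exactly the elements of $\Msp_\veps$, and the minimum is
$-1-m(\veps)=-s(\veps)$.

Let $f\in\Msp_\veps$, with spatial marginal $\rho$ and with $\Phi$ as defined in (\ref{fixed}). Put
\[
\tfrac32\vartheta=\cK(f)=\veps-\cU(f),\qquad
u=\frac{\frac12|p|^2+\Phi(q)}{\vartheta},\qquad
\kappa=\int uf-\cS(f).
\]
Here $\vartheta>0$, and $\kappa$ is finite because $\int\Phi f=2\,\cU(f)$. It suffices to prove
\begin{equation}
f\ge e^{\kappa-u}\quad\text{a.e.\ on }\Gamma.
\label{onesided}
\end{equation}
Indeed, $\int f(\ln f+u-\kappa)=0$ then forces equality a.e.\ on $\{f>0\}$, while on $\{f=0\}$
equality is automatic. And $f=e^{\kappa-u}$ is the content of (\ref{maxwell}) and (\ref{fixed}).

Suppose that (\ref{onesided}) fails. Then for some $\eta>0$ the set
$B=\{f+\eta\le e^{\kappa-u-\eta}\}$ has positive measure. On $B$ the function $u$ is bounded, and
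hence so are $|p|$ and $\Phi$. By (C), the sets
\[
\Lambda_k=\Big\{q\in\Lambda:\int_{B_{1/k}(q)\cap\Lambda}U(q,q')\,\dd q'\le k\Big\},\qquad k\in\Nset,
\]
exhaust $\Lambda$. We may therefore shrink $B$, keeping $|B|>0$, so that its positions lie in a
Borel set $D\subset\Lambda_k$ of diameter less than $1/k$. Since $\iint_{D\times D}U\le k|D|$, the
density $g=\chi_B/|B|$ has finite energy.

Consider $f^t=(1-t)f+tg$ for $0<t<\min(1,\eta|B|)$. Its entropy is finite, by concavity. On $B$ we
have $f^t\le f+\eta$, so that $\ln f^t\le\kappa-u-\eta$ there. Together with Gibbs' inequality this
gives
\begin{align*}
\cS(f^t)&=-(1-t)\int f\ln f^t-t\int g\ln f^t\\
&\ge(1-t)\cS(f)+t\Big(\int ug-\kappa+\eta\Big)\\
&=m(\veps)+t\int u\,(g-f)+t\eta .
\end{align*}
Next, $\cK(f^t)=\cK(f)+t\int\frac12|p|^2(g-f)$. Also
$\cU(f^t)=\cU(f)+t\int\Phi\,(g-f)+O(t^2)$, since $\cU(f)$, $\cU(g)$ and $\int\Phi g$ are finite.
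Therefore
\[
\tfrac32\ln\frac{\veps-\cU(f^t)}{\cK(f^t)}=-t\int u\,(g-f)+O(t^2).
\]
The left sides of the last two displays add up to at least $m(\veps)+t\eta+O(t^2)$. For small $t$
this contradicts (\ref{free}). \qed

\subsection{Proof of Theorem \ref{thm:three}}

Let $\nu_N=Z_N(\cdot)/Z_N$ be the law of $\Delta_Y$ under $\mu^{(N)}_{N^2\veps}$. These are
probabilities on the compact space $\Ksp$. So every subsequence has a further subsequence along
which $\nu_N$ converges weakly, to $\nu$ say.

If $\tau\in\Ksp\setminus\Msp_\veps$, then Proposition~\ref{prop:upper} applies with some
$c<m(\veps)$. By (\ref{limit}), the open neighborhood $O$ that it provides has $\nu_N(O)\to0$, and
so $\nu(O)=0$. Thus the support of $\nu$ lies in $\Msp_\veps$.

Let $\psi$ be bounded and continuous on $\oG{}^n$, and let $M\ge n$. The integral
$\int\psi\,\dd\Delta_Y^{\otimes n}$ is the average of $\psi(x_{i_1},\dots,x_{i_n})$ over all $M^n$
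choices of indices. A fraction at most $n(n-1)/2M$ of these has a repeated index. By permutation
symmetry, each of the other terms has mean $\int\psi\,\dd\,{}^n\!\mu^{(N)}_{N^2\veps}$. Hence
\[
\Big|\int\psi\,\dd\,{}^n\!\mu^{(N)}_{N^2\veps}
-\int\!\Big(\int\psi\,\dd\tau^{\otimes n}\Big)\nu_N(\dd\tau)\Big|
\le\frac{n(n-1)}M\,\|\psi\|_\infty .
\]
The inner integral is continuous in $\tau$. Along our subsequence, and for every $n$, it follows
that ${}^n\!\mu^{(N)}_{N^2\veps}\to\int\tau^{\otimes n}\nu(\dd\tau)$ weakly on $\oG{}^n$. All these
measures, the limit included, are carried by the open subset $\Gamma^n$. By the portmanteau theorem
they converge weakly on $\Gamma^n$ as well.

Weak convergence on $\Gamma^\Nset$ is equivalent to that of all finite marginals. So the extended
sequence is relatively compact, and each of its limit points has the form (\ref{mixture}). Since
$\Gamma^\Nset$ is Polish, the sequence is tight by Prokhorov's theorem. \qed

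%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A spin-off of the proof}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Section 7.4 of \cite{Kie} asks for a large deviation principle for the exact ensemble. For the
one-point empirical measure, Propositions~\ref{prop:upper} and~\ref{prop:lower} supply one.

\begin{corollary}\label{cor:ldp}
Let $\veps>\veps_g$. Under $\mu^{(N)}_{N^2\veps}$, the measures
$\frac1N\sum_{i\le N}\delta_{x_i}$ satisfy a large deviation principle in $\Psp(\oG)$ with speed
$N$. The rate function equals $m(\veps)-\cS(\tau)$ if $\cE(\tau)\le\veps$, and $+\infty$
otherwise. It has compact level sets.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor:ldp}]
The level sets are closed subsets of $\Ksp$. The empirical measure of all $N$ particles is within
$2/N$ of $\Delta_Y$ in the bounded Lipschitz metric. A large deviation principle with compact level
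sets is unaffected by a uniformly vanishing perturbation \cite[Thm.~4.2.13]{DeZe}, so it suffices to
treat $\nu_N$.

Given a closed set, let $c$ exceed the supremum of $\cS$ over its intersection with
$\{\cE\le\veps\}$. Cover its intersection with $\Ksp$ by finitely many neighborhoods from
Proposition~\ref{prop:upper}. With (\ref{limit}) this gives the upper bound.

Given an open set $O$ and an $f\in O$ of finite rate, the dilation $f_a$ lies in $O$ for $a<1$
close to $1$. Run the proof of Proposition~\ref{prop:lower} with $f_a$, adding to $A_N$ the
condition $\Delta_Y\in O$, whose probability tends to $1$. This gives
$\liminf\frac1N\ln Z_N(O)\ge\cS(f)+3\ln a$. Let $a\uparrow1$ and use (\ref{limit}).
\end{proof}

The rate is finite also at energies strictly below $\veps$, because a few fast particles can carry
the difference. For spheres this effect is known from \cite{BDG,KiRa}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
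\section{What remains open}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Several questions raised in \cite{Kie} lie beyond this argument. Estimates on the exponential scale
cannot tell how $\nu$ distributes its mass among several minimizers, or whether the full sequence of
ensemble measures then converges. The lower bound on $U$ is used in (\ref{bounded}), in
(\ref{energy}) and in Markov's inequality, so attractive singularities are excluded. Point vortices
have no kinetic energy, and so no particle can serve as a reservoir in the same way.

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The ground state energy}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In \cite{Kie} the ground state energy is written with densities, but it is also identified with
$\veps_*=\min\{\cU(\rho):\rho\in\Psp(\oL)\}$. The proofs there use a minimizing sequence of
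continuous densities, and whenever one exists, $\veps_*$ agrees with (\ref{eg}). The two numbers
agree in particular for continuous $U$, the setting of Theorem 1 of \cite{Kie}. In that case $\cU$
is weakly continuous, and any $\rho\in\Psp(\oL)$ is the weak limit, as $r\downarrow0$, of the
densities $\int|B_r(q)\cap\Lambda|^{-1}\chi_{B_r(q)\cap\Lambda}\,\rho(\dd q)$.

Hypotheses $(H1)$--$(H5)$ of \cite{Kie}, read literally, do allow $\veps_*<\veps_g$. Let $\Lambda$
be the unit ball, $U(q,q')=1/|q-q'|$ for $q\ne q'$, and $U(q,q)=\frac12$. Condition $(H3)$ asks that
$U$ come arbitrarily close to its minimum on sets of positive measure, and here it does so near
antipodal pairs. A point mass has $\cU=\frac14$. Every density has $\cU\ge\frac12$, because the
unit ball has capacity $1$.

For $\veps_*<\veps\le\veps_g$ the set $\Asp_\veps$ is empty, and the conclusions of
Theorems~\ref{thm:two} and~\ref{thm:three} cannot hold. The threshold in those theorems must
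therefore be understood as (\ref{eg}), and no energy at which they are true has been left out.

\end{document}
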